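\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\tA}{\tilde A}
\newcommand{\ta}{\tilde a}
\newcommand{\JS}{\mathrm{JS}}

\begin{document}

\title{A Square-Root Law for Device-Independent Quantum Key Distribution Against Parallel Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study device-independent quantum key distribution with devices that receive all of their inputs at once. It has been an open question whether the key rates known for independent and for sequential devices can be attained in this parallel model. We show that they cannot. For the standard CHSH implementation with bit error rate $Q\le\frac1{16}$, every protocol with negligible security error has rate at most $1-2\sqrt Q+\frac{10}{3}Q$, whereas sequential devices allow the rate $1-O(Q\log\frac1Q)$. We also give a parallel protocol with exponentially small security error whose rate exceeds $1-8.3\sqrt Q$ for small $Q$. The optimal key rate against parallel adversaries is therefore $1-\Theta(\sqrt Q)$.
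\end{abstract}

\section{Introduction}

We begin with the usual implementation of device-independent quantum key distribution (DIQKD). Alice and Bob share $n$ depolarized EPR pairs, and measuring a qubit at angle $\varphi$ means measuring $\cos\varphi\,\sigma_z+\sin\varphi\,\sigma_x$. On input $x\in\{0,1\}$, Alice's device measures at angle $\varphi_0=0$ or $\varphi_1=\frac\pi2$. On input $y\in\{0,1,2\}$, Bob's device measures at angle $\chi_0=\frac\pi4$, $\chi_1=-\frac\pi4$ or $\chi_2=0$. Each round produces two bits with distribution
\begin{align}
P(a,b|x,y)=\tfrac14\big(1+(-1)^{a+b}(1-2Q)\cos(\varphi_x-\chi_y)\big), \label{eq:honest}
\end{align}
where $Q$ is the bit error rate. A protocol has to produce a key with these \emph{honest} devices, and it has to remain secure when an adversary, Eve, replaces them.

If Eve's devices act independently and identically (i.i.d.) in all rounds, then Pironio \emph{et al.}~\cite{pironio} showed that one can achieve the key rate
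\begin{align}
r(Q)=1-h(Q)-h\bigg(\frac{1-\sqrt{2(1-2Q)^2-1}}{2}\bigg)=1-O\Big(Q\log\frac1Q\Big). \label{eq:seq}
\end{align}
Here $h$ is the binary entropy, and logarithms are binary. The same rate is achievable if the devices have memory but are \emph{sequential}, meaning that each output is produced before the next input is received. This was proved by Arnon-Friedman, Renner and Vidick~\cite{arv} using entropy accumulation~\cite{dfr}.

Our subject is \emph{parallel} devices, which receive the whole input string before they answer. Any output can then depend on all inputs in the same laboratory. Jain, Miller and Shi~\cite{jms} proved that some positive rate is achievable in this model, using the Magic Square game (see also~\cite{vidick,jainkundu}). Marwah and Dupuis~\cite{md} treated the CHSH game and obtained the rate $\Omega(\varepsilon^{192})$ for security error $\tilde O(\varepsilon)$. These results are far from~\eqref{eq:seq}. Arnon-Friedman~\cite{arnon} posed the problem of finding tight rates for parallel DIQKD in order to compare the strength of the adversaries. Tan~\cite{tan} lists as open whether the i.i.d.\ rates can be reached with parallel inputs at all.

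Earlier attacks do not decide this question. The upper bounds in~\cite{kww,cfh} come from i.i.d.\ attacks, so they cannot separate the models. Sandfuchs and Wolf~\cite{sw} found an attack that beats all i.i.d.\ attacks on one protocol with random post-selection, but this does not limit other protocols.

\subsubsection*{Our Contributions}
Let $K(Q)$ be the best key rate against parallel devices, optimized over all protocols for the honest devices~\eqref{eq:honest}. We prove that, for all sufficiently small $Q>0$,
\begin{align}
1-8.3\sqrt Q\ \le\ K(Q)\ \le\ 1-2\sqrt Q+\tfrac{10}{3}Q . \label{eq:law}
\end{align}
The upper bound is strictly below $r(Q)$ for $0<Q\le0.004$. Hence parallel adversaries are strictly stronger than sequential ones, and no change of protocol can compensate for this.

The square root comes from a trade-off. Parallel devices can secretly answer two rounds with a single EPR pair. A test in one of the two rounds then succeeds, but it may cause an error in the other. If a fraction $\gamma$ of the rounds is tested, Eve can merge a fraction of order $Q/\gamma$ and hide the resulting errors in the honest noise. Testing itself costs a rate of order $\gamma$, and $\gamma+Q/\gamma\ge2\sqrt Q$.

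To turn this into a bound for all protocols, we use that permutation invariant distributions are flat on type classes, and can thus be compared up to polynomial factors. This technique is used for hypothesis testing in~\cite{th} and for nonlocal correlations in~\cite{ar}. We combine it with the conditional independence testing argument of Tyagi and Watanabe~\cite{tw}.

For the lower bound, the main observation is that Alice's raw key reveals little about her test inputs, because Bob can predict it without knowing them. We show this for a noisy copy of the raw key and integrate a R\'enyi entropy over the noise level, in the spirit of the area theorems of coding theory~\cite{mmru}. We borrow from the theory of parallel repetition the conditioning on a small sample~\cite{rao} and the use of Uhlmann's theorem~\cite{jpy,cs}. Identity~\eqref{eq:chain} is a form of the chain rule in~\cite{dfr}.

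\subsubsection*{Outline}
Section~\ref{sec:frame} defines the model and collects the known results that we use. Section~\ref{sec:main} states the theorems and the protocol. Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. These two sections are independent of each other. Section~\ref{sec:conc} lists what remains open.

\section{A Framework for Parallel Key Distribution}
\label{sec:frame}

\subsection{Devices and Protocols}

A pair of \emph{parallel devices} consists of a state shared by Alice, Bob and Eve, a measurement of Alice's system for every $x^n\in\{0,1\}^n$, and a measurement of Bob's system for every $y^n\in\{0,1,2\}^n$. The outcomes lie in $\{0,1\}^n$. All dimensions are finite but arbitrary, and Eve's system is called $E$.

In a \emph{protocol}, Alice and Bob use private randomness and any number of authenticated public messages. Each of them queries their device once, at any stage. At the end they publicly accept or abort, and they output keys $K_A,K_B\in\{0,1\}^\ell$. The public transcript is denoted by $\Xi$.

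\subsection{The Key Capacity}

A protocol is \emph{$\varepsilon$-complete} if it accepts the honest devices $P^{\times n}$ with probability at least $1-\varepsilon$. It is \emph{$\varepsilon$-correct} and \emph{$\varepsilon$-secret}, respectively, if all parallel devices satisfy
\begin{align}
\Pr[\text{accept},K_A\ne K_B]\le\varepsilon
\qquad\text{and}\qquad
\tfrac12\big\|\rho^{\rm acc}_{K_A\Xi E}-2^{-\ell}1_{K_A}\otimes\rho^{\rm acc}_{\Xi E}\big\|_1\le\varepsilon .
\end{align}
Here $\rho^{\rm acc}$ is the subnormalized final state on the event of acceptance.

\begin{definition}
The \emph{parallel key capacity} $K(Q)$ is the supremum of $\liminf_n\ell_n/n$ over all sequences of $\varepsilon_n$-complete, $\varepsilon_n$-correct and $\varepsilon_n$-secret protocols with $\varepsilon_n=n^{-\omega(1)}$.
\end{definition}

\subsection{Information Measures}

We write $H$, $I$ and $D$ for the von Neumann entropy, mutual information and relative entropy, and $H^\varepsilon_{\min}$ for the smooth min-entropy~\cite{book}. For $\alpha=1+\eta$ with $0<\eta\le\frac14$, let
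\begin{align}
g_\alpha(\rho\|\sigma):=\tr\big(\sigma^{-\frac{\eta}{2\alpha}}\rho\,\sigma^{-\frac{\eta}{2\alpha}}\big)^\alpha,
\qquad
H_\alpha(R|F)_\rho:=-\tfrac1\eta\log g_\alpha(\rho_{RF}\|1_R\otimes\rho_F). \label{eq:renyi}
\end{align}
The map $f\mapsto\tr f^\alpha$ is convex, continuously differentiable and superadditive on positive semidefinite operators. We also use the following results.
\begin{enumerate}
\item[(F1)] If $R$ is classical with at most three values, then $\max\{0,H(R|F)-8\eta\}\le H_\alpha(R|F)\le H(R|F)$ \cite[App.~B]{dfr}.
\item[(F2)] $H^\varepsilon_{\min}(A|E)_\rho\ge-\frac1\eta\log\big(2\varepsilon^{-2}g_\alpha(\rho_{AE}\|1_A\otimes\sigma_E)\big)$ for every state $\sigma_E>0$ \cite[App.~B]{dfr}.
\item[(F3)] For fixed $\dim R$, the entropy $H(R|F)$ is uniformly continuous in trace distance, independently of $\dim F$~\cite{af}.
\item[(F4)] For a qubit and two further systems $F$ and $F'$, the outcomes of measuring $\sigma_z$ and $\sigma_x$ satisfy $H(\sigma_z|F)+H(\sigma_x|F')\ge1$~\cite{berta}.
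\item[(F5)] The square root of $\JS(\rho,\sigma):=H(\frac{\rho+\sigma}{2})-\frac12H(\rho)-\frac12H(\sigma)$ is a metric on states~\cite{virosztek}.
\item[(F6)] For $\rho,\sigma\ge0$, with $(\cdot)_-$ the negative part, Frenkel's formula~\cite{frenkel} reads
\[
D(\rho\|\sigma)\ln2=\tr(\rho-\sigma)+\int_{\mathbb R}\frac{\tr((1-t)\rho+t\sigma)_-}{|t|(t-1)^2}\,dt .
\]
\end{enumerate}

\section{Main Results and Protocol}
\label{sec:main}

\subsection{Statement of Main Results}

\begin{theorem}\label{th:ach}
For $0<Q<\frac18$ and $0<\gamma<1$,
\begin{align}
K(Q)\ge(1-\gamma)\Big(1-h(Q)-4\big(\sqrt{4.3\,Q/\gamma}+\sqrt{h(4Q)}\big)^2\Big).
\end{align}
Every positive rate below this bound is achieved with $\varepsilon_n=2^{-\Omega(n)}$.
\end{theorem}

For example, $\gamma=0.25$ gives $K(10^{-3})\ge0.42$, and $\gamma=0.06$ gives $K(10^{-4})\ge0.84$.

\begin{theorem}\label{th:conv}
For $0<Q\le\frac1{16}$,
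\begin{align}
K(Q)\le1-2\sqrt Q+\tfrac{10}{3}Q .
\end{align}
The same bound holds for $\limsup_n\ell_n/n$ whenever the protocols are $o(n^{-8})$-secret and, with honest devices, accept with equal keys with probability at least $\frac12$.
\end{theorem}

Theorem~\ref{th:conv} covers arbitrary input distributions and arbitrary two-way post-processing. The choice $\gamma=\sqrt{17.2\,Q}$ in Theorem~\ref{th:ach} gives $K(Q)\ge1-(2\sqrt{17.2}+o(1))\sqrt Q$, and $2\sqrt{17.2}<8.3$. Together with the comparison to~\eqref{eq:seq} in the appendix, this yields the following.

\begin{corollary}\label{cor}
The bounds~\eqref{eq:law} hold for all sufficiently small $Q>0$. Moreover, $K(Q)<r(Q)$ for $0<Q\le0.004$.
\end{corollary}

\subsection{The Protocol}
\label{sec:protocol}

Besides $\gamma$, the protocol has two small parameters $\beta,\xi\in(0,\frac12)$. Let $k=\lceil\xi n\rceil$.
\begin{enumerate}
\item Alice marks each round independently as a \emph{test round} with probability $\gamma$, and as a \emph{key round} otherwise. She chooses $X_i$ uniformly in test rounds and sets $X_i=0$ in key rounds, so that $X_i$ has distribution $p_X=(1-\frac\gamma2,\frac\gamma2)$. Bob draws the $Y_i$ independently from $p_Y=(\frac\beta2,\frac\beta2,1-\beta)$. The devices return $A^n$ and $B^n$.
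\item They publicly choose a uniformly random set $C\subseteq[n]$ of size $k$ and announce $X_C,Y_C,A_C,B_C$. They abort unless the relative frequency of every symbol $(x,y,a,b)$ on $C$ is within $\xi$ of $p_X(x)p_Y(y)P(a,b|x,y)$.
\item Alice announces the set $S$ of key rounds outside $C$. Her raw key is $A_S$, padded with zeros to $n$ bits. The inputs on $T:=[n]\setminus(C\cup S)$ stay private.
\item Alice sends a Slepian--Wolf message of $\lceil n((1-\gamma)(h(Q)+\beta)+\xi)\rceil$ bits and a two-universal hash of $k$ bits. Bob decodes $A_S$ and announces whether the hash matches. If it does, they accept and apply a fresh two-universal hash function to obtain $\ell$ bits.
\end{enumerate}

\section{Proofs: Achievability}
\label{sec:ach}

\subsection{Some Properties of Conditional Entropy}

\begin{lemma}\label{lm:dom}
Let $\sigma\ge0$ be a nonzero operator on $V_1\dots V_mF$ that is classical on the $V_i$. Suppose that $\sigma\le p^{\times m}\otimes\tau_F$ for a distribution $p$. Then $\hat\sigma=\sigma/\tr\sigma$ satisfies $\sum_iD(\hat\sigma_{V_iF}\|p\otimes\hat\sigma_F)\le\log(\tr\tau/\tr\sigma)$.
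\end{lemma}
\begin{IEEEproof}
By strong subadditivity, the sum is at most $D(\hat\sigma\|p^{\times m}\otimes\hat\sigma_F)\le D(\hat\sigma\|p^{\times m}\otimes\tau/\tr\tau)$. Now use the operator monotonicity of the logarithm.
\end{IEEEproof}

The next lemma is a special case of an information combining bound conjectured by Hirche and Reeb~\cite{hr}.

\begin{lemma}\label{lm:noise}
Let $A$ be a classical bit, and let $\tA$ be $A$ flipped independently with probability $\delta\le\frac12$. Then
$H(\tA|F)-H(A|F)\le h(\delta)\big(1-H(A|F)\big)$.
\end{lemma}
\begin{IEEEproof}
Write the two blocks of the state of $AF$ as $\frac12(\rho\pm\kappa)$, and let $\lambda=1-2\delta$. Then $1-H(\tA|F)=\frac12\sum_\pm D(\rho\pm\lambda\kappa\|\rho)$. The function $N(t)=\sum_\pm\tr(\rho\pm t\kappa)_-$ is even, convex and zero on $[-1,1]$. Hence $N(t)=\int(|t|z-1)_+\,dm(z)$ for a positive measure $m$ on $(0,1]$. The integrand is the function $N$ of the scalar pair $\rho=1$, $\kappa=z$. Applying (F6) to the operators and to the scalars, we obtain for all $\lambda\in[0,1]$
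\begin{align}
1-H(\tA|F)=\int\psi(\lambda z)\,dm(z),
\qquad
\psi(z):=1-h\Big(\frac{1-z}{2}\Big)=\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)\ln2}.
\end{align}
The coefficients of $\psi$ are positive and sum to one, so Chebyshev's sum inequality gives $\psi(\lambda z)\ge\psi(\lambda)\psi(z)$. Therefore $1-H(\tA|F)\ge(1-h(\delta))(1-H(A|F))$.
\end{IEEEproof}

The third lemma bounds the entropy of one round when the side information may depend on Alice's input.

\begin{lemma}\label{lm:single}
Let $\nu$ be a state on $XA\sB F$, where $X$ and $A$ are classical bits and $X$ is uniform. Write $\langle\cdot\rangle_x$ for expectations given $X=x$. Suppose that $\pm1$-valued observables $O_0,O_1$ on $\sB$ satisfy
\begin{align}
4-\sqrt2\sum_{x,y\in\{0,1\}}(-1)^{xy}\big\langle(-1)^AO_y\big\rangle_x+\|\nu_{\sB|X=0}-\nu_{\sB|X=1}\|_1\le s\le1 .
\end{align}
Then $1-H(A|F,X=0)\le\big(2\sqrt{I(X\!:\!\sB F)}+\sqrt{2h(s/2)}\big)^2$.
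\end{lemma}
\begin{IEEEproof}
Let $O_\pm=(O_0\pm O_1)/\sqrt2$. By Jordan's lemma, after enlarging $\sB$, we can split off a qubit such that $O_+=\kappa_+\otimes\sigma_z$ and $O_-=\kappa_-\otimes\sigma_x$ with $\kappa_\pm\ge0$ and $\kappa_+^2+\kappa_-^2=2$. Let $e_0$ be the probability that $\sigma_z\ne(-1)^A$ given $X=0$, and $e_1$ the probability that $\sigma_x\ne(-1)^A$ given $X=1$. Since $(1+\kappa_\pm)^2\ge1$,
\begin{align}
e_0+e_1\le\big\langle((-1)^A-O_+)^2\big\rangle_0+\big\langle((-1)^A-O_-)^2\big\rangle_1\le s .
\end{align}
The second step uses $O_-^2=2-O_+^2$ and $0\le O_+^2\le2$. Thus $h(e_0)+h(e_1)\le2h(s/2)$.

Let $Z$ be the outcome of $\sigma_z$, let $\omega_x$ be the state of $ZF$ given $X=x$, and let $\omega_x'$ be $\omega_x$ with $Z$ flipped. Then
\[
\JS(\omega_x,\omega_x')=1-H(Z|F,X=x),\qquad \JS(\omega_0',\omega_1')=\JS(\omega_0,\omega_1)\le I(X\!:\!\sB F).
\]
By (F4) with $F'=A$ and Fano's inequality, $\JS(\omega_1,\omega_1')\le h(e_1)$. So (F5) gives $1-H(Z|F,X=0)\le(2\sqrt{I(X\!:\!\sB F)}+\sqrt{h(e_1)})^2$. Finally, $H(A|F,X=0)\ge H(Z|F,X=0)-h(e_0)$, and the claim follows.
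\end{IEEEproof}

\subsection{Post-Selected States}

Fix $Q,\gamma,\beta$ and set $\eta=\xi^4$. In the rest of Section~\ref{sec:ach}, $o(1)$ denotes a term that vanishes when first $n\to\infty$ and then $\xi\to0$. The convergence is uniform over the devices, the operators $G$ below, and $\delta\in[\beta,\frac12]$.

The public data after step~3 is $W=(U,A_C,B_C)$, where $U=(C,S,X_C,Y_C)$. The distribution $p(u)$ of $U$ does not depend on the devices. Let $\Omega$ be the set of values $w$ that pass step~2. Membership in $\Omega$ does not depend on $S$. For the analysis, let $\tA$ be $A_S$ with every bit flipped independently with probability $\delta$, and put $F=\tA E$.

We may assume that the initial state is pure, that $\rho_E>0$, and that the measurements are projective. Let $\sA$ consist of Alice's device and all her variables, including the flips, each kept in superposition together with a copy. Define $\sB$ likewise for Bob. Given $W=w$, the state of $\sA\sB F$ is then pure.

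A \emph{post-selection} applies a contraction $G_{w,\ta}$ to $E$ if $W=w\in\Omega$ and $\tA=\ta$, and it fails if $W\notin\Omega$. Let $\Phi$ be its success probability and $\nu$ the state conditioned on success. Let $I$ be uniform on $[n]$, put $J=(W,I)$, and let $\bar\nu$ be $\nu$ conditioned on $I\in T$. Define
\begin{align}
d(\delta):=(1-2\delta)\log\frac{1-\delta}{\delta},
\qquad
\Delta(\delta):=\Big(2\sqrt{(Q+\beta)d(\delta)/\gamma}+\sqrt{2h(4Q)}\Big)^2 .
\end{align}

\begin{prop}\label{pr:post}
If $\delta\in[\beta,\frac12]$ and $\Phi\ge2^{-\eta n}$, then $\nu[I\in T]=\gamma+o(1)$, $\bar\nu[X_I=0]=\frac12+o(1)$, and
\begin{align}
1-H(A_I|JF,X_I=0)_{\bar\nu}\le\Delta(\delta)+o(1).
\end{align}
\end{prop}

\begin{IEEEproof}
\emph{Step 1: statistics.} Let $\mathcal G_1$ be the event that every symbol $(x,y,a,b)$ occurs on $T$ a number of times within $5\xi n$ of $\frac12\gamma n\,p_Y(y)P(a,b|x,y)$. With $|\cdot|$ the Hamming weight, let $\mathcal G_2$ be the event
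\begin{align}
|\tA\oplus A_S|\ge d_1:=\delta|S|-\xi n,
\qquad
|\tA\oplus B_S|\le d_2:=\delta|S|+(1-2\delta)(Q+\beta)n+13\xi n .
\end{align}
Before post-selection, condition on all inputs and outputs. Then $C$ is uniform, and the marks and flips are independent. We apply Hoeffding's inequality to these three in turn. Outside an event of probability $O(e^{-2\xi^3n})$, the condition $W\in\Omega$ implies the following.
\begin{itemize}
\item All symbol frequencies on $[n]$ are within $2\xi$ of the honest ones. Summing over the six symbols with $x=0$ and $a\ne b$ gives $|A_S\oplus B_S|\le(Q+\beta+12\xi)n$.
\item The symbol counts among test rounds are within $\xi n$ of their conditional means. Removing $C$ changes them by at most $k$, so $\mathcal G_1$ holds.
\item Both Hamming weights in $\mathcal G_2$ are within $\xi n$ of their conditional means, so $\mathcal G_2$ holds.
\end{itemize}
Post-selection increases probabilities by a factor of at most $2^{\xi^4n}$. Hence $\nu[\mathcal G_1\cap\mathcal G_2]\to1$. This proves the first two claims. It also shows that $(X_I,Y_I,A_I,B_I)$ has distribution $\frac12p_YP+o(1)$ under $\bar\nu$.

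\emph{Step 2: operator bounds.} Fix $w=(u,a_C,b_C)\in\Omega$. Given $U=u$, let $\sigma$ be the subnormalized state of $\sA\sB F$ after observing $a_C,b_C$ and applying $G$, and let $\Phi_w=\tr\sigma$. Let $\sigma'$ be $\sigma$ projected onto $\mathcal G_2$. With $\pi$ the uniform distribution on a bit, we claim that
\begin{align}
\sigma_{X_T\sB}\le\pi^{\times T}\otimes\tau_1,\qquad
\sigma_{Y_T\sA F}\le p_Y^{\times T}\otimes\tau_2,\qquad
\sigma'_{X_T\sB F}\le\pi^{\times T}\otimes\tau_3, \label{eq:three}
\end{align}
where $\tr\tau_1\le1$, $\tr\tau_2\le1$ and $\log\tr\tau_3\le n\big((Q+\beta)d(\delta)+o(1)\big)$.

The first bound follows from no-signalling when we sum over $a_C$ and over success and failure of $G$. The second follows when we sum over $b_C$ with $G$ held fixed.

For the third, let $\tau^{x,a}$ be the subnormalized state of $\sB E$, before $G$ acts, for input $X_T=x$ and outcomes $a_C$, $b_C$ and $A_S=a$. By no-signalling, $\sum_a\tau^{x,a}\le\tau$ for an operator $\tau$ with $\tr\tau\le1$ that does not depend on $x$. Let $\Pi_{\ta}$ be the projector on $\sB$ onto $|\ta\oplus B_S|\le d_2$. The function $\omega(t)=\delta^t(1-\delta)^{|S|-t}$ is nonincreasing. The projection onto $\mathcal G_2$ commutes with $G$. Before $G$ acts, the block of $\sigma'_{X_T\sB F}$ for $(x,\ta)$ is therefore $2^{-|T|}$ times
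\begin{align}
\sum_{a:\,|\ta\oplus a|\ge d_1}\omega(|\ta\oplus a|)\,\Pi_{\ta}\tau^{x,a}\Pi_{\ta}\ \le\ \omega(d_1)\,\Pi_{\ta}\tau\,\Pi_{\ta}.
\end{align}
The right side does not depend on $x$. A Hamming ball of radius $d_2$ has at most $1/\omega(d_2)$ points, so $\sum_{\ta}\Pi_{\ta}\le1/\omega(d_2)$. Since $G$ is a contraction that does not depend on $x$, we obtain $\tr\tau_3\le\omega(d_1)/\omega(d_2)=(\frac{1-\delta}{\delta})^{d_2-d_1}$, as claimed.

\emph{Step 3: one round.} We have $\nu[W=w]=p(u)\Phi_w/\Phi$, so Jensen's inequality gives
\[
\sum_w\nu[W=w]\log\frac1{\Phi_w}\le\log\frac{4^k}{\Phi}=n\,o(1).
\]
The same estimate holds after the projection onto $\mathcal G_2$, which changes $\nu$ by $o(1)$ in trace distance. Apply Lemma~\ref{lm:dom} to~\eqref{eq:three}, average over $w$, and divide by $n\,\nu[I\in T]$. In the third case we return to $\bar\nu$ using (F3). The result is
\begin{align}
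D(\bar\nu_{X_IJ\sB}\|\pi\otimes\bar\nu_{J\sB})&=o(1), \label{eq:l1}\\
D(\bar\nu_{Y_IJ\sA F}\|p_Y\otimes\bar\nu_{J\sA F})&=o(1), \label{eq:l2}\\
1-H(X_I|J\sB F)_{\bar\nu}&\le(Q+\beta)d(\delta)/\gamma+o(1). \label{eq:l3}
\end{align}
By~\eqref{eq:l2} and Pinsker's inequality, conditioning on $Y_I=y$ changes the state of $J\sA F$ by $o(1)$. Given $J$, the states of $\sA\sB F$ with and without this conditioning are pure. Uhlmann's theorem thus provides a unitary $V_y$ on $\sB$, controlled by $J$, with $\|V_y\bar\nu V_y^\dagger-\bar\nu_{|Y_I=y}\|_1=o(1)$.

Put $O_y=V_y^\dagger(-1)^{B_I}V_y$ for $y\in\{0,1\}$. By Step~1, these observables have CHSH value $2\sqrt2(1-2Q)+o(1)$ with $A_I$ in the state $\bar\nu$. Reweight $X_I$ so that it is exactly uniform, which changes the state by $o(1)$, and give a copy of $J$ to both $\sB$ and $F$. By~\eqref{eq:l1}, Lemma~\ref{lm:single} applies with $s=8Q+o(1)$. The mutual information in that lemma is bounded by~\eqref{eq:l3} and (F3), which gives the last claim.
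\end{IEEEproof}

\subsection{Integration over the Noise Level}

Given $U=u$, let $\rho_{w,\ta}$ be Eve's subnormalized state on the event $W=w$, $\tA=\ta$. With $\alpha=1+\eta$, define
\begin{align}
f_{w,\ta}:=\rho_E^{-\frac{\eta}{2\alpha}}\rho_{w,\ta}\,\rho_E^{-\frac{\eta}{2\alpha}},
\qquad
\Phi_w(\delta):=\sum_{\ta}\tr f_{w,\ta}^{\,\alpha},
\qquad
\Phi(\delta):=\sum_{w\in\Omega}p(u)\Phi_w(\delta).
\end{align}
For fixed $u$, the operators $f_{w,\ta}$ sum to $\rho_E^{1/\alpha}$. Since $t\mapsto t^\eta$ is operator monotone, $f_{w,\ta}^{\,\eta}\le\rho_E^{\eta/\alpha}$. Consequently
\begin{align}
G_{w,\ta}:=f_{w,\ta}^{\,\eta/2}\rho_E^{-\frac{\eta}{2\alpha}} \label{eq:filter}
\end{align}
is a contraction. The post-selection that it defines succeeds with probability exactly $\Phi(\delta)$.

\begin{prop}\label{pr:renyi}
Let $\Gamma=\int_0^{1/2}\frac{h(\delta)}{\delta}\Delta(\delta)\,d\delta$. Then
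$-\frac1{\eta n}\log\Phi(0)\ge(1-\gamma)(1-\Gamma)-h(\beta)-o(1)$.
\end{prop}

\begin{IEEEproof}
We first treat the two ends of the interval. By superadditivity of $\tr f^\alpha$,
\begin{align}
\Phi(\tfrac12)\le\mathbb E\,2^{-\eta|S|}\le2^{-\eta n(1-\gamma-o(1))},
\qquad
\Phi(\beta)\ge\big(\beta^\alpha+(1-\beta)^\alpha\big)^n\Phi(0)\ge2^{-\eta nh(\beta)}\Phi(0). \label{eq:ends}
\end{align}

Now let $\delta\in[\beta,\frac12]$ with $\Phi(\delta)\ge2^{-\eta n}$, and let $\nu$ be the state post-selected by~\eqref{eq:filter}. For $i\in S$, let $\phi_{w,i}(t)$ be the value of $\Phi_w(\delta)$ when the flip probability at position $i$ alone is changed to $t$. This function is convex, so
\begin{align}
-\Phi'(\delta)=-\sum_{w\in\Omega}p(u)\sum_{i\in S}\phi_{w,i}'(\delta)
\le\frac1\delta\sum_{w\in\Omega}p(u)\sum_{i\in S}\big(\phi_{w,i}(0)-\phi_{w,i}(\delta)\big). \label{eq:der}
\end{align}
Let $w'=(u',a_C,b_C)$ arise from $w$ by moving $i$ from $S$ to $T$. The map $(w,i)\mapsto(w',i)$ is a bijection onto the pairs with $w'\in\Omega$ and $i\in T$, and $p(u)=\frac{1-\gamma}{\gamma}p(u')$. Given $u'$, the event $X_i=0$ has probability $\frac12$. On this event the inputs have the same distribution as they have given $u$.

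Given $u'$, let $R_t$ be $A_i$ flipped with probability $t$ if $X_i=0$, and let $R_t=\perp$ otherwise. Split $f_{w',\ta}=\sum_rf_{\ta,r}$ according to the value $r$ of $R_t$. Then
\[
\phi_{w,i}(t)=2^\alpha\sum_{\ta}\big(\tr f_{\ta,0}^{\,\alpha}+\tr f_{\ta,1}^{\,\alpha}\big),
\]
while $f_{\ta,\perp}$ does not depend on $t$. Terms with $\Phi_{w'}(\delta)=0$ vanish. For the others, the state of $R_tF$ under $\nu$ given $W=w'$ has blocks $f_{w',\ta}^{\,\eta/2}f_{\ta,r}f_{w',\ta}^{\,\eta/2}/\Phi_{w'}(\delta)$. Its marginal on $F$ has blocks $f_{w',\ta}^{\,\alpha}/\Phi_{w'}(\delta)$. Inserting these into~\eqref{eq:renyi} gives
\begin{align}
\sum_{\ta,r}\tr f_{\ta,r}^{\,\alpha}=\Phi_{w'}(\delta)\,2^{-\eta H_\alpha(R_t|F,W=w')_\nu}. \label{eq:chain}
\end{align}
The function $z\mapsto2^{-\eta z}$ is decreasing and $(\eta\ln2)$-Lipschitz for $z\ge0$. So (F1) and Lemma~\ref{lm:noise} yield
\[
\phi_{w,i}(0)-\phi_{w,i}(\delta)\le2^\alpha\eta\ln2\;\Phi_{w'}(\delta)
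\Big(\nu[X_i=0|w']\,h(\delta)\big(1-H(A_i|F,W=w',X_i=0)_\nu\big)+8\eta\Big).
\]
We substitute this into~\eqref{eq:der} and apply Proposition~\ref{pr:post}:
\begin{align}
-\frac{d}{d\delta}\log\Phi(\delta)
&\le2^\alpha\eta n\,\frac{1-\gamma}{\gamma\delta}\,\nu[I\in T]\Big(\bar\nu[X_I=0]\,h(\delta)\big(1-H(A_I|JF,X_I=0)_{\bar\nu}\big)+8\eta\Big)\nonumber\\
&\le\eta n\Big((1-\gamma)\frac{h(\delta)}{\delta}\Delta(\delta)+o(1)\Big).
\end{align}
The last bound can be taken nonnegative. It therefore holds almost everywhere on $[\beta,\frac12]$ for the absolutely continuous function $\max\{\log\Phi(\delta),-\eta n\}$. Integrating and using~\eqref{eq:ends} proves the claim.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:ach}}

\begin{IEEEproof}
With honest devices the rounds are i.i.d., and each padded raw key bit has entropy at most $(1-\gamma)(h(Q)+\beta)$ given Bob's data. Hoeffding's inequality and the Slepian--Wolf theorem give an exponentially small completeness error. The protocol is $2^{-k}$-correct by two-universality.

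For secrecy, let $\varepsilon=2^{-\eta\xi n}$. If $\Pr[W\in\Omega]<\varepsilon$, there is nothing to prove. Otherwise, apply (F2) to the state conditioned on $W\in\Omega$, with the reference state $\sum_wp(u)4^{-k}|w\rangle\langle w|\otimes\rho_E$. Here $g_\alpha\le\varepsilon^{-\alpha}4^{\eta k}\Phi(0)$, so Proposition~\ref{pr:renyi} gives
\begin{align}
H^\varepsilon_{\min}(A_S|WE)\ge n\big((1-\gamma)(1-\Gamma)-h(\beta)-o(1)\big).
\end{align}
The Slepian--Wolf message, the hash value and Bob's decision lower this by at most their total length. By the leftover hash lemma~\cite{book}, the secrecy error is exponentially small at every rate below $(1-\gamma)(1-\Gamma-h(Q)-\beta)-h(\beta)-o(1)$. Minkowski's inequality and the integrals~\eqref{eq:int} in the appendix give
\[
\Gamma\le4\big(\sqrt{4.3(Q+\beta)/\gamma}+\sqrt{h(4Q)}\big)^2 .
\]
Choosing first $\beta$ and then $\xi$ small enough completes the proof.
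\end{IEEEproof}

\section{Proofs: Converse}
\label{sec:conv}

\subsection{The Attack}

The \emph{class} of a round is its input pair $c=(x,y)$, and we put $\theta_c=\varphi_x-\chi_y$. The \emph{correlation} of a round is $\mathbb E(-1)^{a+b}$. We describe two ways of answering a pair of rounds $\{i,j\}$ with noiseless EPR pairs.

\emph{Strategy I (adding angles).} The devices share one EPR pair and uniform signs $s_i,s_j,t_i,t_j$. Alice's device measures at angle $s_it_i\varphi_{x_i}+s_jt_j\varphi_{x_j}$, and Bob's at angle $s_i\chi_{y_i}+s_j\chi_{y_j}$. Each reports its outcome in both rounds, except that Alice's answer in round $i$ is flipped if $x_i=1$ and $t_i=-1$, and likewise for $j$. After averaging over $s_j$, round $i$ has correlation
\[
\mathbb E\big[t_i^{x_i}\cos(t_i\varphi_{x_i}-\chi_{y_i})\cos(t_j\varphi_{x_j}-\chi_{y_j})\big]
=\cos\theta_{c_i}\cdot\cos\varphi_{x_j}\cos\chi_{y_j}.
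\]

\emph{Strategy II (spare pairs).} Call the inputs $x=0$ and $y=2$ \emph{plain}. The devices share a common EPR pair and one spare pair for each of the two rounds. A device answers round $i$ by measuring at the honest angle. It uses the common pair if its input in round $j$ is plain, and the spare pair of round $i$ otherwise. Round $j$ is treated symmetrically. This is consistent, because a device uses the common pair for both rounds only if both of its angles are zero. Round $i$ has correlation $\cos\theta_{c_i}$ if both or neither of $x_j,y_j$ are plain, and correlation $0$ otherwise.

We use Strategy~I with probability $\frac35$ and Strategy~II with probability $\frac25$. Round $i$ then has correlation $m_{c_j}\cos\theta_{c_i}$, with $m_c$ as in the following table. The last row defines weights $l_c$.
\[
\begin{array}{c|cccc}
c&(0,2)&(0,0),(0,1)&(1,0),(1,1)&(1,2)\\\hline
\text{factor for I}&1&1/\sqrt2&0&0\\
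\text{factor for II}&1&0&1&0\\
m_c&1&3/(5\sqrt2)&2/5&0\\
l_c&0&3/5&3/5&1
\end{array}
\]
Since $h(\sin^2\frac\pi8)=0.6008\ldots$, every class satisfies
\begin{align}
0\le1-m_c\le l_c\le h\big(\sin^2(\theta_c/2)\big). \label{eq:cost}
\end{align}

Fix $Q'\in(0,Q)$ and a \emph{type} $(n_c)$, that is, a number of rounds for each class. Set
\begin{align}
L=\frac1n\sum_cn_cl_c,\qquad
\mu=\min\Big\{\frac{Q'}{L},\frac12\Big\},\qquad
v=1-\frac{2\mu}{n}\sum_cn_c(1-m_c),
\end{align}
with $\mu=\frac12$ if $L=0$. By~\eqref{eq:cost} we have $1-2Q'\le v\le1$. Hence the solution $\zeta$ of $(1-2\zeta)v=1-2Q$ lies in $[Q-Q',Q]$.

The attack for this type is as follows. Eve chooses $M=\lfloor\mu n\rfloor$ disjoint pairs of rounds uniformly at random. These \emph{merged} pairs are answered as above, independently of each other. Every other round is answered honestly with its own noiseless EPR pair. Then each of Alice's outputs is flipped independently with probability $\zeta$. Finally, both devices add the same uniformly random $n$-bit mask to their outputs. Eve makes all these classical choices in advance and keeps a record $\Lambda$ of them. We write $P^*$ for the resulting conditional distribution of the outputs, and $\Pr^*$ for probabilities under the attack.

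\subsection{The Attack Dominates the Honest Devices}

Let $k_c$ be the number of rounds of class $c$ with $a_i\ne b_i$, and let $p_c=\frac12(1-(1-2Q)\cos\theta_c)$. Call the outputs \emph{typical} if $|k_c-n_cp_c|\le3\sqrt{n_c}$ for all $c$. Implicit constants in this subsection depend only on $Q$ and $Q'$.

\begin{lemma}\label{lm:attack}
For all inputs of type $(n_c)$ and all typical outputs,
\[
P^*(a^n,b^n|x^n,y^n)\ge\Omega(n^{-3})\,P^{\times n}(a^n,b^n|x^n,y^n).
\]
\end{lemma}
\begin{IEEEproof}
Fix the inputs. Because of the mask, $P^*$ depends only on $a^n\oplus b^n$. It is also invariant under permutations within each class. Thus $P^*$, like $P^{\times n}$, is constant on the set of outputs with given counts $(k_c)$. This set has probability at most one under $P^{\times n}$. It suffices to show that it has probability $\Omega(n^{-3})$ under $P^*$. Empty classes can be ignored.

Let $k_c'$ be the counts before the $\zeta$-flips. A round is merged with probability $2M/n$, and its partner is then uniform among the other rounds. Its correlation is therefore $v\cos\theta_c+O(1/n)$. Two distinct rounds are partners with probability $O(1/n)$. Otherwise, their errors are independent given the matching, with probabilities determined by their partners. The joint distribution of the two partners, counting ``none'' as a value, is within $O(1/n)$ of a product distribution in total variation. Hence all covariances are $O(1/n)$, and $\operatorname{Var}k_c'=O(n_c)$. By Chebyshev's inequality, with probability at least $\frac12$,
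\[
k_c'=\tfrac12n_c(1-v\cos\theta_c)+O(\sqrt{n_c})\qquad\text{for all }c .
\]

Condition on such values. The final counts are then independent, and $k_c$ is the sum of independent variables $\mathrm{Bin}(k_c',1-\zeta)$ and $\mathrm{Bin}(n_c-k_c',\zeta)$. Its mean is $n_cp_c+O(\sqrt{n_c})$. One of the two binomials has at least $n_c/2$ trials. The other is within $\sqrt{n_c}$ of its mean with probability at least $\frac34$. If $n_c$ exceeds a suitable constant, the local de Moivre--Laplace theorem for the first binomial shows that $k_c$ takes any prescribed typical value with probability $\Omega(n_c^{-1/2})$. For smaller $n_c$, this probability is at least $\zeta^{n_c}=\Omega(1)$. Multiplying over the six classes proves the claim.
\end{IEEEproof}

\subsection{The Attack Leaves Little Correlation}

Consider a \emph{reference experiment} that is identical to the attack, except that every EPR pair is replaced by two independent maximally mixed qubits. Include $\Lambda$ and all qubit measurement outcomes in the description of a run. The probability of a run under the attack is then $2^Z$ times its reference probability, where
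\begin{align}
Z=\sum\log(1\pm\cos\theta).
\end{align}
The sum extends over the EPR pairs measured by both devices, $\theta$ is the difference of the two angles, and the sign is $+$ if the two outcomes agree. Put $R'=1-2\sqrt{Q'}+\frac{10}{3}Q'$.

\begin{lemma}\label{lm:info}
For every $\xi>0$, uniformly over protocols and types,
\[
{\Pr}^*\big[\text{the inputs have type }(n_c)\text{ and }Z>n(R'+\xi)\big]\le2^{-\Omega(n)} .
\]
\end{lemma}
\begin{IEEEproof}
Condition on $\Lambda$, on both input strings, and on the outcomes of the device that is queried first. The terms of $Z$ are then independent and almost surely take values in a fixed finite set. There are at most $n$ of them, and each has mean $1-h(\sin^2\frac\theta2)\le1$. By~\eqref{eq:cost}, an unmerged round of class $c$ contributes at most $1-l_c$ to the mean.

We claim that a merged pair $\{i,j\}$ contributes at most
\begin{align}
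(1-l_{c_i})+(1-l_{c_j})-1+N_{ij}, \label{eq:pair}
\end{align}
where $N_{ij}$ is the number of its rounds whose class is not $(0,2)$. The expression~\eqref{eq:pair} is at least one. This covers the case that at most one EPR pair is measured by both devices. Otherwise Strategy~II is used, the two devices have their plain inputs in the same rounds, and $N_{ij}\ge1$. The two rounds are then played honestly on separate EPR pairs, and the claim holds again.

The conditional mean of $Z$ is thus at most $n(1-L)-M+N$, where $N=\sum N_{ij}$. Because of the mask, the output of the first query is independent of the matching. Hence so are both input strings, even if the second is chosen adaptively. At most $\frac53Ln$ rounds have a class other than $(0,2)$. Given the inputs, $N$ is therefore hypergeometric with mean at most $\frac{10}{3}\mu Ln\le\frac{10}{3}Q'n$.

Moreover, $L+\mu\ge2\sqrt{Q'}$. For $\mu=Q'/L$ this is the inequality of arithmetic and geometric means, and for $\mu=\frac12$ it follows from $Q'\le\frac1{16}$. Hoeffding's inequality for $N$ and then for $Z$ completes the proof.
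\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:conv}}

\begin{IEEEproof}
Run the protocol with honest devices. Given everything up to the input of the second query, the bits $a_i\oplus b_i$ are independent with means $p_{c_i}$. By Chebyshev's inequality, the outputs are typical with probability at least $1-\frac{6}{36}$. There are at most $(n+1)^5$ types. So there is a type $(n_c)$ for which the event
\[
\mathcal E=\{\text{accept},\ K_A=K_B,\ \text{inputs of type }(n_c),\ \text{typical outputs}\}
\]
has probability at least $\frac13(n+1)^{-5}$. Eve uses the attack for this type. For any non-signalling devices, the probability of the parties' joint view is the conditional probability of the device outputs times a factor that depends only on the protocol. Lemma~\ref{lm:attack} therefore gives
\begin{align}
{\Pr}^*[\mathcal E]=\Omega(n^{-8}). \label{eq:likely}
\end{align}

In the reference experiment, the two laboratories are independent given $\Lambda$. Public discussion preserves this, so $K_A$ and $K_B$ are independent given $(\Lambda,\Xi)$. Let $\mathcal L(\Lambda,\Xi)$ be the set of values of $K_A$ whose conditional reference probability is at least $2^{-n(R'+2\xi)}$. Then $|\mathcal L|\le2^{n(R'+2\xi)}$, and the event $K_A=K_B\notin\mathcal L$ has reference probability at most $2^{-n(R'+2\xi)}$. By Lemma~\ref{lm:info},
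\begin{align}
{\Pr}^*[\mathcal E,\ K_A\notin\mathcal L]\le2^{-\xi n}+2^{-\Omega(n)} .
\end{align}
The list is a function of Eve's information, so secrecy requires
\begin{align}
{\Pr}^*[\text{accept},\ K_A\in\mathcal L]\le2^{n(R'+2\xi)-\ell_n}+o(n^{-8}).
\end{align}
Comparing these two bounds with~\eqref{eq:likely} gives $\ell_n\le n(R'+2\xi)+O(\log n)$. The theorem follows as $\xi\to0$ and $Q'\to Q$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

For the standard CHSH implementation, noise costs a key rate of order $\sqrt Q$ against parallel devices, but only $O(Q\log\frac1Q)$ against sequential ones. In particular, there is no general reduction from parallel to i.i.d.\ devices that preserves the asymptotic key rate.

We have not determined the constant in front of $\sqrt Q$, which our bounds place between $2$ and $8.3$. We conjecture that it is $2$. Our separation from~\eqref{eq:seq} covers $Q\le0.004$, and we do not know whether it persists at all error rates for which $r(Q)>0$. Finally, the converse allows every protocol but fixes the honest measurements. It would be interesting to know whether a richer set of measurements, for instance one that is not contained in a plane, can avoid the square-root loss.

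\appendices
\section{Numerical Estimates}

We use $h(\delta)\le\delta\log\frac e\delta$ and $d(\delta)\le(1-2\delta)\log\frac1\delta$. With $\lambda=\ln2$, elementary integration gives
\begin{align}
\int_0^{1/2}\frac{h(\delta)}{\delta}\,d\delta\le\frac{2+\lambda}{2\lambda}<2,
\qquad
\int_0^{1/2}\frac{h(\delta)}{\delta}\,d(\delta)\,d\delta\le\frac{5+4\lambda+\lambda^2}{4\lambda^2}<4.3 . \label{eq:int}
\end{align}

For Corollary~\ref{cor}, let $0<Q\le0.004$. The argument $q\le\frac12$ of the last entropy in~\eqref{eq:seq} satisfies $q(1-q)=2Q(1-Q)$, which implies $q\le2.01\,Q$. The function $h(t)/\sqrt t$ is increasing on $(0,0.01]$. Hence
\[
\frac{1-r(Q)}{\sqrt Q}\le\frac{h(0.004)+h(0.00804)}{\sqrt{0.004}}<1.7<2-\tfrac{10}{3}\sqrt{0.004}\le\frac{1-K(Q)}{\sqrt Q}.
\]

\begin{thebibliography}{99}
\bibitem{pironio} S.~Pironio, A.~Ac\'in, N.~Brunner, N.~Gisin, S.~Massar, and V.~Scarani, ``Device-independent quantum key distribution secure against collective attacks,'' \emph{New J. Phys.} 11, 045021, 2009.
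\bibitem{arv} R.~Arnon-Friedman, R.~Renner, and T.~Vidick, ``Simple and tight device-independent security proofs,'' \emph{SIAM J. Comput.} 48(1), 2019.
\bibitem{dfr} F.~Dupuis, O.~Fawzi, and R.~Renner, ``Entropy accumulation,'' \emph{Commun. Math. Phys.} 379, 2020.
\bibitem{jms} R.~Jain, C.~A.~Miller, and Y.~Shi, ``Parallel device-independent quantum key distribution,'' \emph{IEEE Trans. Inf. Theory} 66(9), 2020.
\bibitem{vidick} T.~Vidick, ``Parallel DIQKD from parallel repetition,'' arXiv:1703.08508.
\bibitem{jainkundu} R.~Jain and S.~Kundu, ``A direct product theorem for quantum communication complexity with applications to device-independent cryptography,'' arXiv:2106.04299.
\bibitem{md} A.~Marwah and F.~Dupuis, ``Security proof for parallel DIQKD,'' arXiv:2507.03991.
\bibitem{arnon} R.~Arnon-Friedman, ``Reductions to IID in device-independent quantum information processing,'' Ph.D. thesis, arXiv:1812.10922.
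\bibitem{tan} E.~Y.-Z.~Tan, ``Prospects for device-independent quantum key distribution,'' Ph.D. thesis, arXiv:2111.11769.
\bibitem{kww} E.~Kaur, M.~M.~Wilde, and A.~Winter, ``Fundamental limits on key rates in device-independent quantum key distribution,'' arXiv:1810.05627.
\bibitem{cfh} M.~Christandl, R.~Ferrara, and K.~Horodecki, ``Upper bounds on device-independent quantum key distribution,'' arXiv:2005.13511.
\bibitem{sw} M.~Sandfuchs and R.~Wolf, ``Coherent attacks are stronger than collective attacks on DIQKD with random postselection,'' arXiv:2306.07364.
\bibitem{th} M.~Tomamichel and M.~Hayashi, ``Operational interpretation of R\'enyi information measures via composite hypothesis testing against product and Markov distributions,'' \emph{IEEE Trans. Inf. Theory} 64(2), 2018.
\bibitem{ar} R.~Arnon-Friedman and R.~Renner, ``de Finetti reductions for correlations,'' \emph{J. Math. Phys.} 56, 052203, 2015.
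\bibitem{tw} H.~Tyagi and S.~Watanabe, ``Converses for secret key agreement and secure computing,'' \emph{IEEE Trans. Inf. Theory} 61(9), 2015.
\bibitem{mmru} C.~M\'easson, A.~Montanari, T.~Richardson, and R.~Urbanke, ``The generalized area theorem and some of its consequences,'' \emph{IEEE Trans. Inf. Theory} 55(11), 2009.
\bibitem{rao} A.~Rao, ``Parallel repetition in projection games and a concentration bound,'' \emph{SIAM J. Comput.} 40(6), 2011.
\bibitem{jpy} R.~Jain, A.~Pereszl\'enyi, and P.~Yao, ``A parallel repetition theorem for entangled two-player one-round games under product distributions,'' in \emph{Proc. CCC}, 2014.
\bibitem{cs} A.~Chailloux and G.~Scarpa, ``Parallel repetition of entangled games with exponential decay via the superposed information cost,'' in \emph{Proc. ICALP}, 2014.
\bibitem{book} M.~Tomamichel, \emph{Quantum Information Processing with Finite Resources}. Springer, 2016.
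\bibitem{af} R.~Alicki and M.~Fannes, ``Continuity of quantum conditional information,'' \emph{J. Phys. A} 37, L55, 2004.
\bibitem{berta} M.~Berta, M.~Christandl, R.~Colbeck, J.~M.~Renes, and R.~Renner, ``The uncertainty principle in the presence of quantum memory,'' \emph{Nature Phys.} 6, 659, 2010.
\bibitem{virosztek} D.~Virosztek, ``The metric property of the quantum Jensen--Shannon divergence,'' \emph{Adv. Math.} 380, 107595, 2021.
\bibitem{frenkel} P.~E.~Frenkel, ``Integral formula for quantum relative entropy implies data processing inequality,'' \emph{Quantum} 7, 1102, 2023.
\bibitem{hr} C.~Hirche and D.~Reeb, ``Bounds on information combining with quantum side information,'' \emph{IEEE Trans. Inf. Theory} 64(7), 2018.
\end{thebibliography}

\end{document}
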